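\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zq}{\mathbb{Z}_{\ge 0}[q]}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\title[Positivity of $q$-analogs for $\spo(2n,M)$]{The optimal positivity bound for the $q$-analogs of weight multiplicities of the Lie superalgebras $\spo(2n,M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

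\begin{abstract}
Lecouvey and Lenart attached a $q$-analog $K_{\lambda,\mu}(q)$ of weight multiplicity to each typical $\spo(2n,M)$-module $V(\lambda)$. They proved that its coefficients are nonnegative once the distance from the dominant weight $\mu$ to a certain wall exceeds a bound depending on $\lambda$. We show that there is a bound independent of $\lambda$, and we find its least value. For $n\ge 2$ this value is $m$ if $M=2m\ge 4$, and $2m$ if $M=2m+1$. In particular, for $\spo(2n,1)$ positivity holds for all dominant weights. When only one symplectic coordinate of $\mu$ is small, we give a necessary and sufficient condition for positivity. For odd $M$, the proof goes through a super analog of Broer's vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Among the $q$-analogs arising in the representation theory of semisimple Lie algebras, a central place is held by Lusztig's $q$-analog of weight multiplicity \cite{Lu}. For dominant weights its coefficients are nonnegative. One explanation is that it is an affine Kazhdan--Lusztig polynomial \cite{Kato}. Another is that it records graded multiplicities in the sections of a line bundle on the cotangent bundle of the flag variety \cite{Bry,Br93}. From the second point of view, Broer \cite{Br93,Br97} determined the weights $\mu$ for which positivity holds for all highest weights at once. Panyushev \cite{Pa} extended this approach to other homogeneous vector bundles.

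Lecouvey and Lenart \cite{LL} carried Lusztig's definition over to the typical modules of $\mathfrak{gl}(n,m)$ and $\spo(2n,M)$. For $\mathfrak{gl}(n,m)$ and $\spo(2n,2)$ they obtained positivity for every dominant $\mu$. For the other orthosymplectic superalgebras they gave examples with negative coefficients, and they proved positivity in a stable range. There the smallest symplectic coordinate $\mu_{\bar1}$ of $\mu$ is so large that the sign changes in the Weyl group of $\mathfrak{sp}(2n)$ do not contribute to $K_{\lambda,\mu}(q)$. The size required of $\mu_{\bar 1}$ grows with $\lambda$. We know of no later improvement of this result. The orthosymplectic polynomials of \cite{GL} and \cite{BFT} are different ones: the former count harmonic polynomials of $\spo(2n,1)$, and the latter are built from the odd roots alone.

In this paper, we remove the dependence on $\lambda$ and find the optimal bound. Call a dominant weight $\mu$ \emph{$q$-positive} if $K_{\lambda,\mu}(q)\in\Zq$ for every typical finite dimensional module $V(\lambda)$. Let $n\ge2$ and $M\ne 2$. We prove that $\mu$ is $q$-positive as soon as
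\[
\mu_{\bar1}\ge m\quad\text{if }M=2m,\qquad\qquad \mu_{\bar1}\ge 2m\quad\text{if }M=2m+1,
\]
and that neither bound can be lowered (Theorem \ref{main}, which also covers $n=1$). If the second smallest symplectic coordinate satisfies $\mu_{\bar2}\ge4m$, we obtain an exact criterion (Theorem \ref{wall}). It reads $\mu_{\bar1}\ge m-1$ for even $M$, and $\mu_{\bar1}+\ell(\mu)\ge 2m$ for odd $M$, where $\ell(\mu)$ is the number of nonzero orthogonal coordinates of $\mu$.

Outside the stable range the sign changes do contribute, and we control them by cohomology. We use the Koszul resolution in the manner of Hesselink \cite{He}, Andersen--Jantzen \cite{AJ} and Broer. It reduces the problem to a bound on cohomological degrees over the Lagrangian Grassmannian, which we prove by pairing the cells of a Young diagram. For odd $M$ we work on the flag supermanifold. We adapt a filtration of Penkov \cite{Pe}, restricting to $\spo(2n,1)$ instead of the even subalgebra. The optimality of the bounds comes from computing one extremal coefficient of $K_{\lambda,\mu}(q)$.

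We do not classify all the $q$-positive weights below the optimal bound. For $n\ge 2$, the undecided ones have $\mu_{\bar 2}<4m$. It would also be interesting to have a combinatorial rule for the coefficients whose positivity is proved here.

\section{Background}

We follow the conventions of \cite{LL}, and refer to \cite{Kac,Pe,GS} for details.

\subsection{The root system of $\spo(2n,M)$}

Let $\g=\spo(2n,M)$ with $n\ge1$ and $M\neq2$, and set $m=\lfloor M/2\rfloor$. We allow $M=0$ as an auxiliary case, in which $\g=\mathfrak{sp}(2n)$. Weights are written in the basis $\delta_{\bar n},\dots,\delta_{\bar1},\delta_1,\dots,\delta_m$ as
\[
\beta=(\beta^{(0)};\beta^{(1)})=(\beta_{\bar n},\dots,\beta_{\bar1};\beta_1,\dots,\beta_m).
\]
Conditions involving the index $\bar2$ are to be omitted when $n=1$. We write $|\pi|$ for the sum of the coordinates of a vector $\pi$, and $\omega=\delta_{\bar n}+\dots+\delta_{\bar1}$.

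The set $\Delta_0^+$ of positive even roots consists of
\[
\Delta_n^+=\{\delta_{\bar l}\pm\delta_{\bar k}\mid k<l\}\cup\{2\delta_{\bar k}\}
\]
and the usual positive roots of $\so(M)$. The set $\Delta_1^+$ of positive odd roots consists of the $\delta_{\bar k}+\xi$, where $\xi$ runs over the weights of the natural $\so(M)$-module $V=\C^M$. The Weyl group is $W=W_n\times W_m$, with sign character $\varepsilon$. We put $w\circ\beta=w(\beta+\rho)-\rho$, where
\[
\rho_{\bar k}=k-\tfrac M2,\qquad \rho_r=\tfrac M2-r .
\]
Let $P^+$ be the set of dominant integral weights of $\mathfrak{sp}(2n)\oplus\so(M)$. For $\mu\in P^+$ the $\mu_{\bar n}\ge\dots\ge\mu_{\bar1}\ge0$ are integers. The $\mu_r$ are either all integers or all in $\frac12+\Z$. In the second case (with $m\ge1$) we call $\mu$ a \emph{spin weight}. We let $\ell(\mu)$ be the number of nonzero $\mu_r$.

\subsection{Typical representations and $q$-analogs}

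For $\lambda\in P^+$, the simple module $V(\lambda)$ is finite dimensional if and only if
\begin{equation}\label{fin}
\lambda_r=0\quad\text{for all }r>\lambda_{\bar1}.
\end{equation}
We write $P_f^+$ for the set of these weights. Such a weight is \emph{typical} if $|(\lambda+\rho)_{\bar k}|\neq|(\lambda+\rho)_r|$ for all $k$ and $r$. Taking $k=1$ and $r=\lambda_{\bar1}+1$ shows that
\begin{equation}\label{typ}
\lambda_{\bar1}\ge m\quad\text{for every typical }\lambda\in P_f^+ .
\end{equation}

\begin{definition}[\cite{LL}]
The polynomials $K_{\lambda,\mu}(q)$ are given by
\[
K_{\lambda,\mu}(q)=\sum_{w\in W}\varepsilon(w)\,\mathcal P_q(w\circ\lambda-\mu),
\qquad
\sum_\beta\mathcal P_q(\beta)\,e^\beta=\frac{\prod_{\alpha\in\Delta_1^+}(1+qe^\alpha)}{\prod_{\alpha\in\Delta_0^+}(1-qe^\alpha)} .
\]
\end{definition}

For typical $\lambda\in P_f^+$, Kac's character formula shows that $K_{\lambda,\mu}(1)$ is the multiplicity of $\mu$ in $V(\lambda)$. A weight $\mu\in P^+$ is \emph{$q$-positive} if $K_{\lambda,\mu}(q)\in\Zq$ for all such $\lambda$. We write $K^{\so}_{\gamma,\nu}(q)$ for Lusztig's $q$-analog for $\so(M)$. It lies in $\Zq$ when $\gamma$ and $\nu$ are dominant \cite{Lu,Kato}.

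\subsection{Cohomology of homogeneous bundles}\label{coh}

In this subsection and in Section \ref{crit}, $M$ is zero or odd, and weights have integer coordinates. Let $G$ be the connected supergroup with Lie superalgebra $\g$ and even part $Sp(2n)\times SO(M)$. Let $B$ be the Borel subgroup of the \emph{negative} roots, and let $P\supset B$ be the parabolic subgroup with Levi factor $L=GL(n)\times SO(M)$. Let $U$ be the $n$-dimensional $GL(n)$-module with weights $-\delta_{\bar k}$. As an $L$-module, the nilradical $\uu$ of the Lie superalgebra of $P$ is given by
\begin{equation}\label{nil}
\uu_{\rm even}=S^2U,\qquad \uu_{\rm odd}=U\otimes V .
\end{equation}
Modules over $L$ or $GL(n)$ are regarded as $P$-modules by inflation. Symmetric and exterior powers of superspaces are taken in the super sense. Simple modules are counted up to a change of parity.

We write $H^i(G/B,E)$ and $H^i(G/P,E)$ for the cohomology of the homogeneous bundle with fiber $E$. Long exact sequences, the tensor identity and the Leray spectral sequence are available as in the classical case. We also use the following facts; see \cite{Pe} and \cite[Sections 3 and 4]{GS}.

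\begin{enumerate}
\item[(C1)] For any weight $\eta$, the Euler characteristic $\sum_i(-1)^i\ch H^i(G/B,\C_\eta)$ is given by Kac's formula. In particular it equals $\varepsilon(w)\ch V(\lambda)$ if $\eta=w\circ\lambda$ with $\lambda\in P_f^+$ typical.
\item[(C2)] Every composition factor $V(\kappa)$ of $H^i(G/B,\C_\eta)$ has the central character of $\eta$. Consequently $d_p(\kappa)=d_p(\eta)$ for all $p>0$, where
\[
d_p(\eta)=\#\{k: |(\eta+\rho)_{\bar k}|=p\}-\#\{r:|(\eta+\rho)_r|=p\}.
\]
\end{enumerate}
If $E$ is the simple $L$-module of highest weight $\eta$, then $H^i(G/P,E)=H^i(G/B,\C_\eta)$. The next statement is Bott's theorem for $M=0$. For $M=1$ it is due to Penkov \cite{Pe}; see also \cite[Section 5]{Co}.

\begin{theorem}\label{bott}
Let $M\in\{0,1\}$, and let $E$ be the simple $GL(n)$-module of highest weight $\eta$. Put $z_k=\eta_{\bar k}+k-\frac M2$, so that $z_1<\dots<z_n$, and
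\[
I(\eta)=\{(k,l)\mid 1\le k\le l\le n,\ z_k+z_l<0\}.
\]
If $H^i(G/P,E)\ne0$, then $i=\#I(\eta)$ and $H^i(G/P,E)=V(\kappa)$, where $\kappa+\rho$ is the dominant rearrangement of $(|z_n|,\dots,|z_1|)$.
\end{theorem}

Finally, let $B_L=B\cap L$, and write $\lv$ and $\bb_L$ for the Lie algebras of $L$ and $B_L$. The following theorem holds for any connected reductive group in place of $L$.

\begin{theorem}[Broer \cite{Br93}]\label{broer}
Let $\mu$ be dominant for $L$. Then $H^i(L/B_L,S^d(\lv/\bb_L)\otimes\C_\mu)=0$ for all $i>0$ and $d\ge0$. Moreover, the graded $S(\lv)$-module with components $\mathcal M_d=H^0(L/B_L,S^d(\lv/\bb_L)\otimes\C_\mu)$ is generated by $\mathcal M_0$.
\end{theorem}

The graded multiplicities in $\bigoplus_d\mathcal M_d$ are therefore Lusztig's $q$-analogs.

\section{A vanishing criterion and twisted $q$-analogs}\label{crit}

\subsection{Reduction to the Lagrangian Grassmannian}

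Fix an $L$-dominant weight $\mu$, and set
\[
N^{i,j}=H^i(L/B_L,\Lambda^j\bb_L\otimes\C_\mu).
\]
Thus $N^{0,0}$ is the simple $L$-module of highest weight $\mu$.

\begin{lemma}\label{levi}
{\rm(1)} We have $N^{i,j}=0$ if $i>j$, and also if $i=j>0$.

{\rm(2)} Every weight $\pi$ of $N^{i,j}$ satisfies $\pi_{\bar k}\ge\mu_{\bar1}$ for all $k$, and $\pi_{\bar k}+\pi_{\bar l}\ge\mu_{\bar1}+\mu_{\bar2}$ for $k\ne l$.
\end{lemma}

\begin{proof}
(1) Tensor the exact sequence
\[
0\to\Lambda^j\bb_L\to\Lambda^j\lv\to\Lambda^{j-1}\lv\otimes(\lv/\bb_L)\to\dots\to S^j(\lv/\bb_L)\to0
\]
with $\C_\mu$. By Theorem \ref{broer} this is an acyclic resolution. So $N^{i,j}$ is the $i$-th cohomology of the complex
\[
\Lambda^j\lv\otimes\mathcal M_0\to\dots\to\lv\otimes\mathcal M_{j-1}\to\mathcal M_j,
\]
placed in degrees $0,\dots,j$. For $j>0$ its last map is onto, by the same theorem.

(2) Let $\rho_L$ be the half sum of the positive roots of $L$, and let $\le$ be the root order of $L$. By Bott's theorem, a highest weight $\nu$ of $N^{i,j}$ satisfies $\nu+\rho_L=w(\mu)+w(\rho_L-\phi)$. Here $w$ lies in the Weyl group of $L$, and $\phi$ is a sum of distinct positive roots. The weight $w(\rho_L-\phi)$ has the form $\frac12\sum_{\alpha>0}\pm\alpha$, so it is $\le\rho_L$. Since $w(\mu)\le\mu$, we get $\pi\le\mu$ for every weight $\pi$ of $N^{i,j}$. This gives $\pi_{\bar1}\ge\mu_{\bar1}$ and $\pi_{\bar1}+\pi_{\bar2}\ge\mu_{\bar1}+\mu_{\bar2}$. The claim follows because the set of weights is stable under $S_n$.
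\end{proof}

For a finite dimensional $GL(n)$-module $F$, define the \emph{twisted $q$-analog}
\[
K_{\lambda,\mu}[F]=\sum_\pi\dim F_\pi\;K_{\lambda,\mu+\pi}(q).
\]

\begin{lemma}\label{koszul}
Assume that
\begin{equation}\label{hyp}
H^i(G/P,\Lambda^j\uu\otimes N^{i',j'}\otimes F)=0\quad\text{whenever }i+i'>j+j'.
\end{equation}
Then $H^i(G/B,S^d(\g/\bb)\otimes\C_\mu\otimes F)=0$ for all $i>0$ and $d\ge0$. Moreover, $K_{\lambda,\mu}[F]\in\Zq$ for every typical $\lambda\in P_f^+$.
\end{lemma}

\begin{proof}
The $B$-module $\Lambda^t\bb$ has a filtration with quotients $\Lambda^j\uu\otimes\Lambda^{j'}\bb_L$, where $j+j'=t$. Tensor such a quotient with $\C_\mu\otimes F$. The $E_2$-terms of its Leray spectral sequence for $G/B\to G/P$ are the groups in (\ref{hyp}). Hence $H^i(G/B,\Lambda^t\bb\otimes\C_\mu\otimes F)=0$ for $i>t$. The first claim now follows from the tensor identity and the Koszul resolution
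\[
0\to\Lambda^d\bb\to\dots\to\Lambda^t\bb\otimes S^{d-t}\g\to\dots\to S^d\g\to S^d(\g/\bb)\to0 .
\]

Let $\lambda\in P_f^+$ be typical. By (\ref{typ}), the $n+m$ coordinates of $\lambda+\rho$ are positive and distinct. So (C2) shows that $V(\lambda)$ can occur in $H^i(G/B,\C_\eta)$ only if $\eta\in W\circ\lambda$. The graded character of $S(\g/\bb)$ is $\sum_\beta\mathcal P_q(\beta)e^\beta$. Therefore (C1) gives
\[
K_{\lambda,\mu}[F]=\sum_{d,i}(-1)^iq^d\,\bigl[H^i(G/B,S^d(\g/\bb)\otimes\C_\mu\otimes F):V(\lambda)\bigr],
\]
and only the terms with $i=0$ remain.
\end{proof}

By Lemma \ref{levi}\,(1), it is enough to check (\ref{hyp}) when $i'\le j'$, and then $i>j$.

\subsection{A bound on cohomological degrees}

The next lemma is the combinatorial core of the paper.

\begin{lemma}\label{core}
Let $M\in\{0,1\}$ and $0\le c\le j$, and let $F$ be a finite dimensional $GL(n)$-module. For a weight $\pi$ of $F$, put $p_k=\pi_{\bar k}+\frac{1-M}2$. Let $\eta$ be the highest weight of a simple constituent of
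\[
\Lambda^c(S^2U)\otimes U^{\otimes(j-c)}\otimes F .
\]
\begin{enumerate}
\item Suppose that all weights of $F$ satisfy $p_k\ge-\frac12$ for all $k$, and $p_k+p_l\ge0$ for $k\neq l$. Then $\#I(\eta)\le j$.
\item Suppose that $M=1$ and that all weights of $F$ satisfy $p_k+p_l\ge1$ for $k\ne l$. Then $\#I(\eta)\le j$, unless $j=0$ and $I(\eta)=\{(1,1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify partitions with their diagrams, and write $(k,l)$ for the cell in row $k$ and column $l$. The pairs of cells
\[
D_{kl}=\{(l,k),\,(k,l+1)\},\qquad 1\le k\le l,
\]
are disjoint and cover all the cells. By \cite[I.5, Example 9]{Mac}, $\Lambda^c(S^2U)$ is the sum of the Schur modules $S_\sigma U$ with $|\sigma|=2c$ and $\sigma=(\alpha_1+1,\dots,\alpha_r+1\,|\,\alpha_1,\dots,\alpha_r)$ in Frobenius notation. Such a diagram $\sigma$ is a union of $c$ of the pairs $D_{kl}$. A constituent $S_\tau U$ of $\Lambda^c(S^2U)\otimes U^{\otimes(j-c)}$ is obtained by adding $j-c$ cells to some $\sigma$. Hence
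\begin{equation}\label{meet}
\tau\text{ meets at most }j\text{ of the pairs }D_{kl}.
\end{equation}

The highest weight of $S_\tau U$ is $-\sum_k\tau_k\delta_{\bar k}$. So $\eta_{\bar k}=\pi_{\bar k}-\tau_k$ for some such $\tau$ and some weight $\pi$ of $F$. Write $I=I(\eta)$. Since $z_k+z_l$ is an integer, we have, for $k\le l\le n$,
\begin{equation}\label{inv}
(k,l)\in I\iff \tau_k+\tau_l\ge k+l+p_k+p_l .
\end{equation}
Let $(k,l)\in I$ with $k<l$. Under either hypothesis, $\tau_k+\tau_l\ge k+l$. Thus $\tau_l\ge k$ or $\tau_k\ge l+1$, which means that $\tau$ meets $D_{kl}$. If $(k,k)\in I$ and $p_k\ge-\frac12$, then $\tau_k\ge k$, so $\tau$ meets $D_{kk}$. Together with (\ref{meet}), this proves (1).

In case (2), suppose that $\#I>j$. Then there is $(s,s)\in I$ such that $\tau$ does not meet $D_{ss}$. Necessarily $p_s\le-1$, and so $p_k\ge2$ for all $k\ne s$. Thus $\tau$ meets all the pairs indexed by $I\setminus\{(s,s)\}$, and by (\ref{meet}) it meets no others.

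Assume that $\tau\neq\emptyset$, and let $r\ge1$ be the side of its Durfee square. We have $r<s$, because $\tau_s<s$. From $\eta_{\bar r}\le\eta_{\bar s}\le-s$ we get $\tau_r\ge s+p_r\ge s+2$. Put $l=\tau_r-1>s$. Then $\tau$ meets $D_{rl}$, so $(r,l)\in I$. Now (\ref{inv}) gives $\tau_l\ge r+l+4-\tau_r=r+3$. This is impossible, since $\tau_l\le r$ for $l>r$. Hence $\tau=\emptyset$, $j=0$ and $I=\{(s,s)\}$. As the $z_k$ increase, $s=1$.
\end{proof}

\subsection{Twisted $q$-analogs for $\mathfrak{sp}(2n)$ and $\spo(2n,1)$}

By (\ref{nil}), for every $M$ the simple $GL(n)$-constituents of $\Lambda^j\uu$ occur in the modules $\Lambda^c(S^2U)\otimes U^{\otimes(j-c)}$ with $0\le c\le j$. We write $K^{[0]}$ and $K^{[1]}$ for the twisted $q$-analogs with $M=0$ and $M=1$.

\begin{proposition}\label{twist}
Let $\lambda$ and $\kappa$ be partitions with at most $n$ parts, and let $\mu$ be dominant for $GL(n)$.
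\begin{enumerate}
\item If $\mu_{\bar1}\ge-1$ and $\mu_{\bar2}\ge0$, then $K^{[0]}_{\lambda,\mu}[S_\kappa U^*]\in\Zq$.
\item If $\mu_{\bar1}\ge0$, then $K^{[1]}_{\lambda,\mu}[S_\kappa U^*]\in\Zq$.
\end{enumerate}
\end{proposition}

\begin{proof}
The weights of $S_\kappa U^*$ have nonnegative coordinates. By Lemma \ref{levi}\,(2), the module $N^{i',j'}\otimes S_\kappa U^*$ therefore satisfies the hypothesis of Lemma \ref{core}\,(1) in both cases. Apply Theorem \ref{bott} to the $P$-composition factors of $\Lambda^j\uu\otimes N^{i',j'}\otimes S_\kappa U^*$. It shows that this module has no cohomology on $G/P$ in degrees $i>j$. We conclude by Lemma \ref{koszul}, since all dominant weights are typical when $m=0$.
\end{proof}

\section{Positivity of the $q$-analogs for $\spo(2n,M)$}

\subsection{Separating the orthogonal variables}

Fix $\lambda,\mu\in P^+$. We may assume that $\lambda-\mu$ has integer coordinates, since otherwise $K_{\lambda,\mu}(q)=0$. Let $\chi_\gamma$ be the irreducible $\so(M)$-character of highest weight $\gamma$. For a $W_m$-invariant finite sum $\chi=\sum_\xi c_\xi e^\xi$, set $\langle\chi\rangle=\sum_\xi c_\xi K^{\so}_{\lambda^{(1)},\mu^{(1)}+\xi}(q)$. Antisymmetrization over $W_m$ commutes with multiplication by $\chi$, so Weyl's formula gives
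\begin{equation}\label{bracket}
\langle\chi\rangle=\sum_\gamma\,[\chi\chi_\gamma:\chi_{\lambda^{(1)}}]\;K^{\so}_{\gamma,\mu^{(1)}}(q).
\end{equation}

Put $x_k=e^{\delta_{\bar k}}$, $a=(\lambda+\rho)^{(0)}$ and $b=(\mu+\rho)^{(0)}$. We write $a_k$ and $b_k$ for the coordinates on $\delta_{\bar k}$, so that $b_k=\mu_{\bar k}+k-\frac M2$. The dual Cauchy identity reads
\[
\prod_{\alpha\in\Delta_1^+}(1+qe^\alpha)=\sum_\kappa q^{|\kappa|}s_\kappa(x)\ch S_{\kappa'}V .
\]
Let $[x^\beta]$ denote the coefficient of $x^\beta$. Summing first over $W_m$, we obtain
\begin{equation}\label{sep}
K_{\lambda,\mu}(q)=\sum_{u\in W_n}\varepsilon(u)\,[x^{u(a)-b}]\,\frac{f(x)}{\prod_{\alpha\in\Delta_n^+}(1-qx^\alpha)},
\end{equation}
where
\[
f(x)=\sum_\kappa q^{|\kappa|}g_\kappa(q)\,s_\kappa(x),\qquad g_\kappa(q)=\langle\ch S_{\kappa'}V\rangle .
\]
By (\ref{bracket}), each $g_\kappa(q)$ lies in $\Zq$.

\subsection{The case of even $M$ and the case of spin weights}

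\begin{theorem}\label{even}
A weight $\mu\in P^+$ is $q$-positive in each of the following cases:
\begin{enumerate}
\item $M=2m$, $\mu_{\bar1}\ge m-1$ and $\mu_{\bar2}\ge m$;
\item $M=2m+1$, $\mu$ is a spin weight and $\mu_{\bar1}\ge m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda\in P_f^+$ be typical. Set $\hat\lambda=\lambda^{(0)}-m\omega$ and $\hat\mu=\mu^{(0)}-m\omega$. By (\ref{typ}), $\hat\lambda$ is a partition. The vectors $a$ and $b$ are obtained from $\hat\lambda$ and $\hat\mu$ by adding the weight $\rho$ of $\spo(2n,M-2m)$.

(1) Formula (\ref{sep}) says that
\[
K_{\lambda,\mu}(q)=\sum_\kappa q^{|\kappa|}g_\kappa(q)\,K^{[0]}_{\hat\lambda,\hat\mu}[S_\kappa U^*],
\]
and Proposition \ref{twist}\,(1) applies.

(2) Regard the weights $\pm\delta_r$ as those of the natural $\mathfrak{sp}(2m)$-module $\C^{2m}$. Keep the factor $\prod_k(1+qx_k)$ apart, and apply the dual Cauchy identity to the remaining odd roots. We obtain
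\[
K_{\lambda,\mu}(q)=\sum_\kappa q^{|\kappa|}\,\langle\ch S_{\kappa'}\C^{2m}\rangle\,K^{[1]}_{\hat\lambda,\hat\mu}[S_\kappa U^*].
\]
Only spin weights $\gamma$ contribute to (\ref{bracket}). For these, Weyl's formula gives the classical factorization
\[
\chi_\gamma=\chi^{\mathfrak{sp}(2m)}_{\gamma-(1/2,\dots,1/2)}\;\prod_{r=1}^m(e^{\delta_r/2}+e^{-\delta_r/2}).
\]
So the product of $\chi_\gamma$ with a character of $\mathfrak{sp}(2m)$ is a character of $\so(2m+1)$. Hence $\langle\ch S_{\kappa'}\C^{2m}\rangle\in\Zq$, and Proposition \ref{twist}\,(2) applies.
\end{proof}

\subsection{A vanishing theorem for $\spo(2n,2m+1)$}

Let $M=2m+1$. Write $V=\C\oplus V'$, where $\C$ is the zero weight space and $V'$ is its orthogonal complement. Let $G'\subset G$ be the connected subgroup fixing $V'$ pointwise, and set $P'=P\cap G'$. The Lie superalgebra of $G'$ is $\spo(2n,1)$. The following lemma is a variant of Penkov's filtration (\cite{Pe}, \cite[Section 3]{GS}).

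\begin{lemma}\label{res}
Let $E$ be a finite dimensional $P$-module. Every $G'$-composition factor of $H^i(G/P,E)$ occurs in $H^i(G'/P',E')$ for some simple $GL(n)$-constituent $E'$ of $E\otimes\Lambda(U^{\oplus2m})$, where $\Lambda$ is the ordinary exterior algebra.
\end{lemma}

\begin{proof}
The supermanifold $G'/P'$ is closed in $G/P$, and both have the Lagrangian Grassmannian as underlying variety. The conormal space at the base point is purely odd, and it equals $U\otimes V'\simeq U^{\oplus 2m}$ as a $GL(n)$-module. So the ideal sheaf of $G'/P'$ is locally generated by $2mn$ odd coordinates. Its powers give a finite $G'$-equivariant filtration of the bundle with fiber $E$. The quotients are homogeneous bundles on $G'/P'$ whose fibers, as $GL(n)$-modules, are the $E\otimes\Lambda^k(U^{\oplus2m})$. It remains to refine this filtration by composition series and to use the long exact sequences.
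\end{proof}

\begin{theorem}\label{odd}
Let $M=2m+1$, and let $\mu\in P^+$ have integer coordinates. Assume that one of the following holds:
\begin{enumerate}
\item $\mu_{\bar1}\ge2m$;
\item $n\ge2$, $\mu_{\bar2}\ge4m$ and $\mu_{\bar1}+\ell(\mu)\ge2m$.
\end{enumerate}
Then $H^i(G/B,S^d(\g/\bb)\otimes\C_\mu)=0$ for all $i>0$ and $d\ge0$, and $\mu$ is $q$-positive.
\end{theorem}

\begin{proof}
By Lemma \ref{koszul}, it suffices to show that $H=H^i(G/P,\Lambda^j\uu\otimes N^{i',j'})$ vanishes when $i+i'>j+j'$ and $i'\le j'$. By Lemma \ref{levi}\,(2), the weights $\pi$ of $F=N^{i',j'}\otimes\Lambda(U^{\oplus2m})$ satisfy
\[
\pi_{\bar k}\ge\mu_{\bar1}-2m,\qquad \pi_{\bar k}+\pi_{\bar l}\ge\mu_{\bar1}+\mu_{\bar2}-4m\quad(k\ne l).
\]
We use Lemma \ref{res}, followed by Theorem \ref{bott} and Lemma \ref{core} for the group $G'$ and this module $F$. In case (1), Lemma \ref{core}\,(1) gives $H=0$, since $i>j$.

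In case (2) we may assume that $\mu_{\bar1}<2m$. Then $\ell=\ell(\mu)$ satisfies $1\le\ell\le m\le\mu_{\bar1}$, so Lemma \ref{core}\,(2) applies. It gives $H=0$ unless $j=0$ and $i=1$. In that case $i'=j'$, and by Lemma \ref{levi}\,(1) we may assume that $i'=j'=0$. We are left with the single group $H=H^1(G/P,N^{0,0})=H^1(G/B,\C_\mu)$.

Suppose that $V(\kappa)$ is a composition factor of $H$. Considering its highest weight vector, we see that $\kappa^{(0)}$ is the highest weight of a $G'$-composition factor of $H$. By Lemma \ref{res} and Theorem \ref{bott}, there is a highest weight $\eta$ of the $GL(n)$-module $N^{0,0}\otimes\Lambda(U^{\oplus2m})$ with
\[
I(\eta)=\{(1,1)\},\qquad \kappa_{\bar1}=-\eta_{\bar1}-1,\qquad\kappa_{\bar2}=\eta_{\bar2}.
\]
As $\eta-\mu^{(0)}$ is a weight of $\Lambda(U^{\oplus2m})$, we have $\eta_{\bar k}\ge\mu_{\bar k}-2m$. Therefore
\begin{equation}\label{kap}
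\kappa_{\bar1}\le2m-1-\mu_{\bar1}<\ell,\qquad\kappa_{\bar2}\ge2m .
\end{equation}

We compare $d_p(\mu)$ and $d_p(\kappa)$ for $p=\frac M2-\ell>0$. We have $(\mu+\rho)_r>p$ for $r\le\ell$, and $0<(\mu+\rho)_r<p$ for $r>\ell$. The hypothesis also gives $p\le b_1<b_2<\cdots$. Hence $d_p(\mu)=1$ if $b_1=p$, and $d_p(\mu)=0$ if $b_1>p$.

On the other hand, (\ref{fin}) and (\ref{kap}) give $\kappa_\ell=0$, so $(\kappa+\rho)_\ell=p$. By (\ref{kap}) we also have $(\kappa+\rho)_{\bar1}\le-b_1$, and $(\kappa+\rho)_{\bar k}>p$ for $k\ge2$. Hence $d_p(\kappa)\le0$ if $b_1=p$, and $d_p(\kappa)=-1$ if $b_1>p$. In both cases this contradicts (C2). So $H=0$.
\end{proof}

\section{The optimal bounds}

\subsection{Negative coefficients}

\begin{proposition}\label{neg}
Let $n\ge2$, and let $\mu\in P^+$ satisfy $\mu_{\bar1}+\mu_{\bar2}\ge M-2$. Then $\mu$ is not $q$-positive in each of the following cases:
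\begin{enumerate}
\item[(a)] $\mu_{\bar1}<\frac M2-1$;
\item[(b)] $M=2m$, $\mu_{\bar1}=\mu_{\bar2}=m-1$, and $\mu_{\bar k}\ge m$ for $k\ge3$;
\item[(c)] $M=2m+1$ and $m\le\mu_{\bar1}<2m-\ell(\mu)$.
\end{enumerate}
\end{proposition}

We take $\lambda^{(1)}=\mu^{(1)}$ in (\ref{sep}). Define the \emph{excess} of a monomial $q^dx^\pi$ to be $2d-|\pi|$. The proof relies on the following property of $f$.

\begin{lemma}\label{excess}
All monomials of $f-1$ have positive excess. In case {\rm(c)}, the monomials of $f$ of odd degree in $x$ have excess at least $M-2\ell(\mu)$.
\end{lemma}

\begin{proof}
We have $g_\emptyset=1$. A term $q^j$ of $g_\kappa$ produces monomials of excess $|\kappa|+2j$, and the first claim follows.

In case (c) we have $\ell(\mu)<m$, so $\mu^{(1)}$ is a partition. Suppose that $q^j$ occurs in $g_\kappa$. By (\ref{bracket}) and Theorem \ref{broer} for $SO(M)$, the character $\chi_{\mu^{(1)}}$ occurs in $\ch(S_{\kappa'}V\otimes S^j\so(M))\,\chi_{\mu^{(1)}}$. Since $\so(M)\simeq\Lambda^2V$, it occurs in $(\ch V)^{|\kappa|+2j}\chi_{\mu^{(1)}}$.

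For a partition $\gamma$, the product $(\ch V)\chi_\gamma$ is the sum of the $\chi_{\gamma\pm\delta_r}$ with $\gamma\pm\delta_r$ dominant, together with $\chi_\gamma$ itself when $\gamma_m>0$. A closed walk of odd length starting at $\mu^{(1)}$ must use a step of the last kind. It therefore passes through a partition with $m$ nonzero parts. So its length is at least $2(m-\ell(\mu))+1=M-2\ell(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{neg}}]
The hypothesis on $\mu_{\bar1}+\mu_{\bar2}$ means that $b_1+b_2\ge1$. Thus $b_k>|b_1|$ for $k\ge2$. The three cases give, respectively,
\[
b_1<0;\qquad b_1=0,\ b_2=1,\ b_k\ge3\ \ (k\ge3);\qquad 0<2b_1<M-2\ell(\mu).
\]
Let $\lambda_{\bar1}$ and all the differences $\lambda_{\overline{k+1}}-\lambda_{\bar k}$ be large. Then $\lambda$ is a typical element of $P_f^+$. Put
\[
\tilde b=b-2b_1\delta_{\bar1},\qquad d_0=\tfrac12(|a|-|\tilde b|),\qquad Z=\prod_{k\le l}\frac1{1-x_kx_l},\qquad A_z=\sum_{v\in S_n}\varepsilon(v)\,x^{v(z)} .
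\]
We claim that
\begin{equation}\label{coef}
[q^{d_0}]\,K_{\lambda,\mu}(q)=[x^a]\,\Theta Z,\qquad
\Theta=\begin{cases}A_{\tilde b+2\delta_{\bar1}}-A_{\tilde b}&\text{in cases (a) and (c)},\\ A_{\tilde b+2\delta_{\bar1}}&\text{in case (b)}.\end{cases}
\end{equation}
Both sides vanish if $d_0\notin\Z$, so assume that $d_0\in\Z$.

For $u\in W_n$, let $S$ be the set of positions of the negative coordinates of $u(a)$. Set $\varphi(\pi)=\sum_{k\notin S}\pi_{\bar k}-\sum_{k\in S}\pi_{\bar k}$. Then
\[
\varphi(u(a)-b)=|a|-|b|+2\sum_{k\in S}b_k .
\]
We have $\varphi\le2$ on $\Delta_n^+$, and $\varphi(\pi)\le|\pi|$ for the exponents $\pi$ of $f$. Suppose that a monomial of $f$ of excess $e$ contributes to the coefficient of $q^{d_0}$ in the term $u$ of (\ref{sep}). Since $2d_0=|a|-|b|+2b_1$, we get
\begin{equation}\label{ineq}
2b_1\ge e+2\sum_{k\in S}b_k .
\end{equation}
Equality forces $\varphi=2$ on all the roots of $\Delta_n^+$ that are used. As $b_k>|b_1|$ for $k\ge2$, we must have $S=\{1\}$ or $S=\emptyset$.

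Let $S=\{1\}$. Then $e=0$, so the monomial is $1$, and (\ref{ineq}) is an equality. The usable roots are $\delta_{\bar k}+\delta_{\bar l}$ and $\delta_{\bar k}-\delta_{\bar1}$ with $k,l\ge2$. After the sign of $\delta_{\bar1}$ is changed, their generating series becomes $(1-x_1^2)Z$. So these terms contribute
\[
-\sum_{v\in S_n}\varepsilon(v)\,[x^{v(a)}]\,x^{\tilde b}(1-x_1^2)Z=[x^a]\,(A_{\tilde b+2\delta_{\bar1}}-A_{\tilde b})Z .
\]

Let $S=\emptyset$, so that $0\le e\le2b_1$. This is impossible in case (a). In case (c), the integer $|a|-|b|=2d_0-2b_1$ is odd, while the roots in $\Delta_n^+$ have even coordinate sum. So the monomial has odd degree, and Lemma \ref{excess} gives the contradiction $e\ge M-2\ell(\mu)>2b_1$. In case (b) we have $e=0$ and $\tilde b=b$, and the contribution is $[x^a]A_{\tilde b}Z$. This proves (\ref{coef}).

Write $\Theta=\theta A_{\rho^{(0)}}$, where $\theta=\sum_\pi\theta_\pi x^\pi$ is a symmetric Laurent polynomial independent of $\lambda^{(0)}$. By Weyl's dimension formula, $\theta(1,\dots,1)$ is a positive multiple of
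\[
\prod_{k\ge2}(b_k+b_1-2)-\prod_{k\ge2}(b_k+b_1)\quad\text{in cases (a) and (c)},\qquad\prod_{k\ge2}(b_k-2)\quad\text{in case (b)}.
\]
The $b_k+b_1$ with $k\ge2$ are distinct positive integers. If the smallest is $1$, the first product is $\le0$; otherwise we compare the two products factor by factor. In case (b) exactly one factor is negative, and none is zero. So $\theta(1,\dots,1)<0$ in all cases.

Littlewood's identity \cite[I.5, Example 5]{Mac} states that $A_{\rho^{(0)}}Z=\sum_\sigma A_{\sigma+\rho^{(0)}}$, where $\sigma$ runs over the partitions with at most $n$ parts, all of them even. By our choice of $\lambda$, the vector $\lambda^{(0)}-\pi$ is a partition whenever $\theta_\pi\neq0$. Hence (\ref{coef}) becomes
\begin{equation}\label{class}
[q^{d_0}]\,K_{\lambda,\mu}(q)=\sum_{\pi\in\lambda^{(0)}+2\Z^n}\theta_\pi .
\end{equation}
The sum of the right-hand sides over the $2^n$ classes modulo $2\Z^n$ is $\theta(1,\dots,1)<0$. So one class gives a negative number, and we choose $\lambda^{(0)}$ in that class.
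\end{proof}

\begin{example}
Take $\spo(4,3)$ and $\mu=(1,1;0)$, which falls under case (c). Here $b=(\frac32,\frac12)$ and $\theta=-(x_1+x_2)$. The weight $\lambda=(3,2;0)$ is typical, and it is large enough for (\ref{class}) to hold. We find $d_0=2$, so the coefficient of $q^2$ in $K_{\lambda,\mu}(q)$ is $-1$. Note that $\mu\in P_f^+$ and that $\mu+\rho$ is strictly dominant for the even roots.
\end{example}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $M\ge1$ and $M\neq2$. There is a least integer $t(n,M)\ge0$ such that every $\mu\in P^+$ with $\mu_{\bar1}\ge t(n,M)$ is $q$-positive. Its value is given by the following table.
\[
\begin{array}{|c|c|c|}\hline
t(n,M)& M=2m & M=2m+1\\ \hline
n=1 & m-1 & m\\ \hline
n\ge2 & m & 2m\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
Let $n\ge2$. The bounds are sufficient by Theorems \ref{even} and \ref{odd}. For $M=2m$, the weight $(m,\dots,m,m-1,m-1;0)$ is not $q$-positive, by Proposition \ref{neg}\,(b). For $M=2m+1\ge3$, the weight $(2m-1)\omega$ is not $q$-positive, by Proposition \ref{neg}\,(c). For $M=1$ the bound is $0$.

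Let $n=1$. The stated bound is equivalent to $b_1\ge0$, and $a_1>0$ by (\ref{typ}). So $-a_1-b_1<0$, and only $u=1$ contributes to (\ref{sep}). Since $f$ has nonnegative coefficients, $\mu$ is $q$-positive. Conversely, for $M\ge3$ and $N$ large, take
\[
\mu=(\lceil M/2\rceil-2;N,\dots,N),\qquad\lambda=(m;N,\dots,N).
\]
Then $\lambda\in P_f^+$ is typical and $a_1=-b_1$. The only $w\in W$ with $w\circ\lambda=\mu$ is the reflection in $2\delta_{\bar1}$, so $K_{\lambda,\mu}(0)=-1$.
\end{proof}

In particular, $K_{\lambda+k\omega,\mu+k\omega}(q)\in\Zq$ as soon as $k\ge t(n,M)$ and $\lambda+k\omega$ is a typical element of $P_f^+$, whatever the dominant weights $\lambda$ and $\mu$. Letting $k$ grow, we recover the positivity of the stabilized $q$-analogs $K^{\rm stab}_{\lambda,\mu}(q)$ of \cite{LL}.

\begin{theorem}\label{wall}
Let $n\ge2$, $M\ge1$ and $M\ne2$, and let $\mu\in P^+$ satisfy $\mu_{\bar2}\ge4m$. Then $\mu$ is $q$-positive if and only if
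\[
\mu_{\bar1}\ge m-1\quad\text{for }M=2m,\qquad\qquad \mu_{\bar1}+\ell(\mu)\ge2m\quad\text{for }M=2m+1 .
\]
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorems \ref{even} and \ref{odd}\,(2), since $\ell(\mu)=m$ for a spin weight. If they fail, then case (a) or case (c) of Proposition \ref{neg} applies, because $\mu_{\bar1}+\mu_{\bar2}\ge4m\ge M-2$.
\end{proof}

\begin{remark}
Positivity cannot be strengthened to unimodality, which was conjectured in \cite{LL} for $\mathfrak{gl}(n,m)$ and for the stabilized orthosymplectic $q$-analogs. Take $n=6$, $\lambda^{(0)}=(4,2,0,0,0,0)+k\omega$, $\mu^{(0)}=(k+1)\omega$ and $\lambda^{(1)}=\mu^{(1)}=0$, with $k$ large. Since $|\lambda^{(0)}|=|\mu^{(0)}|$, no root $\alpha$ with $|\alpha^{(0)}|>0$ can be used. In both settings the $q$-analog is therefore the Kostka--Foulkes polynomial $K_{(4,2),(1^6)}(q)$. By the hook formula \cite[III.6, Example 2]{Mac}, it equals
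\[
q^7+q^8+2q^9+q^{10}+2q^{11}+q^{12}+q^{13},
\]
which is not unimodal.
\end{remark}

\end{document}
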